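\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}

\title[The third virial coefficient of anyons]{An exact formula for the third virial coefficient\\ of the ideal anyon gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The third virial coefficient of the ideal anyon gas is computed for every statistics parameter $\alpha$. It is expressed as an integral over a complex curve, which is defined by two explicit tridiagonal matrices and does not depend on $\alpha$. The partition function of three trapped anyons is obtained in the same form at all temperatures. The coefficient is shown to be an analytic function of $\sin^2\pi\alpha$ which is not entire. In particular, the formula conjectured by Myrheim and Olaussen is false, as numerical computations had indicated.
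\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Context}

When two identical particles in the plane are exchanged, their wave function may acquire any phase $e^{i\pi\alpha}$ \cite{LM,Wi}. Such particles are called anyons. Even without interaction, their equation of state is unknown. Its second virial coefficient $a_2(\alpha)$ was computed in 1985 by Arovas, Schrieffer, Wilczek and Zee \cite{ASWZ}. The third one, $a_3(\alpha)$, involves a sum over all energy levels of three particles. Wu \cite{Wu} found levels that are linear in $\alpha$, and the others were studied numerically in \cite{MLBB,SVZ}. We refer to \cite{My} for a survey.

\medskip
Sen \cite{Sen} discovered the symmetry $a_3(\alpha)=a_3(1-\alpha)$, and Dasni\`eres de Veigy and Ouvry \cite{DO} expanded $a_3$ to second order in $\alpha$. On the basis of Monte Carlo simulations, Myrheim and Olaussen \cite{MO} conjectured that
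\begin{equation}\label{MO}
a_3(\alpha)=\frac1{36}+\frac{\sin^2\pi\alpha}{12\pi^2}.
\end{equation}
Mashkevich, Myrheim and Olaussen \cite{MMO} then summed numerically computed levels and detected a small correction $c_4\sin^4\pi\alpha$, with $c_4=-(1.652\pm0.012)\cdot10^{-5}$. We know of no exact expression of $a_3(\alpha)$ for any non-integer $\alpha$, and of no proof that \eqref{MO} fails. The purpose of this article is to find \emph{$a_3(\alpha)$ for all $\alpha$} and to decide the conjecture.

\medskip
Several earlier ideas enter the proof. The arrangement of the levels into trajectories, obtained by continuation in $\alpha$, appears in \cite{MMOR}. The separate treatment of linear and nonlinear levels goes back to \cite{Sen}. We build harmonic functions by an Euler integral transform, the operation underlying the middle convolution of \cite{Katz}. We also use a differential operator commuting with the Laplacian. Let us mention that a hidden symmetry has recently been exploited by Biroli \cite{Bi} in a different few-particle problem, the capture of a Brownian lamb by three lions.

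\subsection{Ideal anyons and their virial coefficients}

Let $V=\prod_{i<j}(z_i-z_j)$ on $\CC^N$. A wave function of $N$ anyons is a multivalued function $\psi=(V/|V|)^\alpha\chi$, where $\chi$ is single-valued and symmetric. The Hamiltonian is the Friedrichs extension of $\frac12\sum_j(-\Delta_j+|z_j|^2)$ from the functions $\psi$ with $\chi\in C_c^\infty(\{V\neq0\})$. Let $Z_N(\alpha)$ be its partition function at inverse temperature $\beta>0$.

The values $\alpha=0$ and $\alpha=1$ give bosons and fermions. By the Feynman--Kac formula, $Z_N(\alpha)$ is the integral of $e^{i\pi\alpha n}$ against a finite positive measure on loops, where $n\in\ZZ$ counts the exchanges, see \cite{My}. Hence $Z_N$ is continuous and $2$-periodic in $\alpha$. The spectra of one and two particles are classical \cite{LM} and give, for $0\le\alpha\le2$,
\begin{equation}\label{Z12}
Z_1=\frac1{4\sinh^2(\beta/2)},\qquad \frac{Z_2(\alpha)}{Z_1}=\frac{\cosh((1-\alpha)\beta)}{2\sinh^2\beta}.
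\end{equation}
We use the standard harmonic regularization \cite{CGO,MMO}.

\begin{deff}
The virial coefficients are $a_2=-b_2$ and $a_3=4b_2^2-2b_3$, where
\[
b_2=\lim_{\beta\to0}\frac{2}{Z_1}\Big(Z_2-\frac{Z_1^2}2\Big),\qquad
b_3=\lim_{\beta\to0}\frac{3}{Z_1}\Big(Z_3-Z_2Z_1+\frac{Z_1^3}3\Big).
\]
\end{deff}

The existence of the second limit is part of our results.

\subsection{A pair of tridiagonal matrices}

For $k,y\in\CC$ and $j\in\ZZ$ put
\[
R_j=\frac{k^2+(2j+1-y)^2}{4}.
\]
Let $J(k,y)$ act on sequences $c=(c_1,c_3,c_5,\dots)$ by
\begin{equation}\label{J}
(Jc)_\ell=3(\ell+1)R_\ell\,(c_\ell-c_{\ell+2})+3(\ell-1)R_{\ell-1}\,(c_\ell-c_{\ell-2})+\ell\big((3y-2\ell)^2-4\big)c_\ell .
\end{equation}
The second term is absent for $\ell=1$. Eigenvectors are required to be square summable.

\begin{deff}
Let $\nu(k,y)$ be the number of distinct $h\in\CC$ such that $h$ is an eigenvalue of $J(k,y)$ and $-h$ is an eigenvalue of $J(k,-y)$. Let $\cC=\{(k,y)\in\CC^2:\nu(k,y)\ge1\}$. For real $k$ put
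\[
\Phi_\alpha(k)=\sum_{\Im y>0}\nu(k,y)\,\log\Big|1-\frac{\sin^2\pi\alpha}{\sin^2\pi y}\Big| .
\]
\end{deff}

We shall see that $\cC$ is an analytic curve without real points, that the series converges absolutely, and that $\Phi_\alpha$ is integrable.

\subsection{Results}

\begin{thm}\label{thmZ}
For $0\le\alpha\le2$ and $\beta>0$,
\[
\frac{Z_3(\alpha)-Z_3(1)}{Z_1}=\frac{\sinh^2(3(1-\alpha)\beta/2)}{4\sinh^2\beta\,\sinh^2(3\beta/2)}-\frac{\beta}{2\pi\sinh\beta}\int_0^\infty\cos(\beta k)\,\Phi_\alpha(k)\,\dd k .
\]
\end{thm}

\begin{thm}\label{thma3}
The third virial coefficient exists for every $\alpha\in\RR$, and
\begin{equation}\label{a3}
a_3(\alpha)=\frac1{36}+\frac3\pi\int_0^\infty\sum_{\Im y>0}\nu(k,y)\,\log\Big|1-\frac{\sin^2\pi\alpha}{\sin^2\pi y}\Big|\,\dd k .
\end{equation}
\end{thm}

\begin{thm}\label{thmsing}
There is a function $G$, holomorphic near $[0,1]$, such that $a_3(\alpha)=G(\sin^2\pi\alpha)$. However, $a_3$ has no holomorphic extension to the disc $|\alpha|<\sqrt2$. Thus $a_3$ is not a trigonometric polynomial, and \eqref{MO} does not hold identically.
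\end{thm}

\subsection{Sketch of the approach. Organization of the paper}

In Section \ref{seccurve} we show that $\cC$ is the zero set of an entire function $\cD$ of finite order, and we estimate its distance from $\RR^2$. In Section \ref{seclevels} we relate $\cC$ to three anyons: the nonlinear levels correspond to the points with $k$ imaginary and $y\in\alpha+\ZZ$. Their contribution to $Z_3$ is therefore the periodization of one function of $y$.

The summation is carried out in Section \ref{secsum}. We take the Fourier transform of $\log|\cD|$ on $\RR^2$ in the two possible orders. This exchanges the points of $\cC$ with real $y$ for those with real $k$, and yields Theorem \ref{thmZ}. In the new representation the limit $\beta\to0$ is immediate. It is taken in Section \ref{secvirial}, where we also show that a branch point of $\cC$ obstructs the continuation of $a_3$.

\smallskip
\noindent{\bf Remark.} The following values are numerical and are not used in the proofs. For small $k$, the root closest to the real axis is $y=i\eta(k)$ with $\eta(k)^2\approx1.094+0.115\,k^2$. Keeping only this root in \eqref{a3} gives
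\[
a_3(\alpha)\approx\tfrac1{36}+8.5\cdot10^{-3}\sin^2\pi\alpha-1.65\cdot10^{-5}\sin^4\pi\alpha .
\]
This is to be compared with $1/(12\pi^2)\approx8.44\cdot10^{-3}$ and with the value of $c_4$ above. Formula \eqref{MO} is a good approximation because $\sinh^2\pi\eta(0)\approx178$ is large.

\section{The curve $\cC$}\label{seccurve}

Let $\Lambda$ be the multiplication by $\ell^3$ and let $S$ be the shift. By \eqref{J},
\begin{equation}\label{lead}
J(k,y)=\Lambda^{1/2}(10-3S-3S^*)\Lambda^{1/2}+J',
\end{equation}
where $J'$ is tridiagonal with entries $O((1+|k|^2+|y|^2)\ell^2)$. The first term lies between $4\Lambda$ and $16\Lambda$. Hence $J(k,y)$ is a holomorphic family of m-sectorial operators with compact resolvent, whose form domain is the domain of $\Lambda^{1/2}$. In particular $\nu(k,y)$ is finite.

The recurrence $Jc=hc$ has the limiting characteristic roots $3$ and $1/3$. By the Poincar\'e--Perron theorem, a square summable solution satisfies
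\begin{equation}\label{decay}
\limsup_{\ell\to\infty}|c_\ell|^{1/\ell}\le 1/\sqrt3 ,
\end{equation}
and so belongs to the domain of $J$.

\subsection{Location of $\cC$}

\begin{lem}\label{lemloc}
The set $\cC$ has no real point. There is a constant $C$ such that on $\cC$
\begin{equation}\label{apriori}
|\Re y|+|\Re k|^{1/2}\le C\big(1+|\Im y|^2+|\Im k|^2\big).
\end{equation}
\end{lem}

\begin{proof}
Let $J(k,y)c=hc$ and $J(k,-y)c'=-hc'$ with unit vectors $c,c'$. By symmetry we may assume $x=\Re y\ge0$.

Suppose that $k$ and $y$ are real, so that $R_j\ge0$. Write \eqref{J} at the last index where $|c_\ell|$ is maximal, divide by $c_\ell$ and take real parts. Do the same for $c'$. We obtain, for some $\ell$ and $\ell'$,
\[
\Re h\ge\ell\big((3y-2\ell)^2-4\big),\qquad -\Re h\ge\ell'\big((3y+2\ell')^2-4\big)\ge9y^2+12y .
\]
If $y=0$, all $R_j$ are positive and the first inequality is strict, which is absurd. Let $y>0$. If $\ell=1$, the two bounds add up to $18y^2>0$. If $\ell\ge3$, the first bound can be negative only when $2\ell<3y+2$. Then $y>4/3$, and the sum exceeds $9y^2+6y-4>0$. This proves the first assertion.

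For real $k,y$, a direct computation gives
\[
\Re\langle Jc,c\rangle=\sum_\ell\tfrac32(\ell+1)(R_\ell+R_{\ell+1})|c_\ell-c_{\ell+2}|^2+\sum_\ell\big(\ell(3y-2\ell)^2-16\ell+3y\big)|c_\ell|^2 .
\]
The matrix $J$ is a polynomial in $k^2$ and $y$ with real coefficients. The coefficients of $k^2$ and $y^2$ are symmetric with entries $O(\ell)$. The antisymmetric part of the coefficient of $y$ also has entries $O(\ell)$. So the Hermitian parts of $J(k,y)$ and $J(\Re k,\Re y)$ differ by entries $O(B\ell)$, where $B\ge1$ denotes a suitable constant multiple of $1+|\Im y|^2+|\Im k|^2$.

Put $n=\sum\ell|c_\ell|^2$ and $T=\sum(\ell+1)|c_\ell-c_{\ell+2}|^2$, and define $n',T'$ similarly. Adding the real parts of $h$ and $-h$ gives
\begin{equation}\label{energy}
\tfrac34(\Re k)^2(T+T')+\sum\ell(3x-2\ell)^2|c_\ell|^2+\sum\ell(3x+2\ell)^2|c'_\ell|^2\le B(n+n').
\end{equation}
The terms with $\ell\ge2x$ show that the first sum is at least $x^2(n-2x)_+$. The second is at least $9x^2n'$. If $x^2\ge B$, it follows that $8x^2n'\le2Bx$. As $n'\ge1$, we have $x\le B$ in all cases.

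Now \eqref{energy} bounds $(\Re k)^2(T+T')+\sum\ell^3(|c_\ell|^2+|c'_\ell|^2)$ by $CB^2(n+n')$. On the other hand,
\[
n=\tfrac14\sum(\ell+1)^2\big(|c_\ell|^2-|c_{\ell+2}|^2\big)\le C\,T^{1/2}\Big(\sum\ell^3|c_\ell|^2\Big)^{1/2},
\]
and likewise for $n'$. Hence $|\Re k|\le CB^2$.
\end{proof}

Consequently $\cC$ contains no line $k=\mathrm{const}$ or $y=\mathrm{const}$.

\subsection{An equation for $\cC$}

We use the theorem of Lelong and Stoll \cite[Chapter 3]{LG}: an effective divisor in $\CC^2$ whose area in the ball of radius $r$ is bounded by a polynomial in $r$ is the divisor of an entire function of finite order.

\begin{lem}\label{lemD}
There is an entire function $\cD$ of finite order, with zero set $\cC$, such that:
\begin{itemize}
\item[(i)] for all $k$ outside a countable set, each zero $y$ of $\cD(k,\cdot)$ has order $\nu(k,y)$, and the same holds with the variables exchanged;
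\item[(ii)] $\log|\cD|$ is polynomially bounded on $\RR^2$;
\item[(iii)] for real $k$, the zeros satisfy $|\Im y|\ge c\,(1+|k|+|y|)^{1/4}$ with $c>0$, and the number of those with $|y|\le r$ is polynomially bounded in $|k|$ and $r$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal J=J(k,y)\otimes1+1\otimes J(k,-y)$. For m-sectorial operators, the spectrum of such a sum is the sum of the spectra \cite[Section XIII.9]{RS}. Thus $\cC$ is the set where $\mathcal J$ is not invertible, and $\nu\le\dim\ker\mathcal J$.

Multiply $\mathcal J$ on both sides by $(\ell^3+\ell'^3)^{-1/2}$. By \eqref{lead} the result is $Q_0+Q(k,y)$, where $4\le Q_0\le16$ and $Q$ has finite range, with entries $O((1+|k|^2+|y|^2)/(\ell+\ell'))$. The operator $Q$ belongs to the Schatten class of index $3$. Therefore $\det_3(1+Q_0^{-1}Q)$ is an entire function of finite order with zero set $\cC$, and it vanishes to order at least $\nu$.

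The triples $(k,y,h)$ in the definition of $\nu$ form an analytic set, whose projection to $\cC$ is finite and proper. So on each irreducible component of $\cC$, the number $\nu$ is constant outside a discrete set. Give the component this multiplicity. The resulting divisor is dominated by that of the determinant, and the Lelong--Stoll theorem provides $\cD$. No component is parallel to an axis, whence (i).

By Lemma \ref{lemloc}, $\cC$ is at positive distance from $\RR^2$. The function $\log|\cD|$ is plurisubharmonic, finite at $0$, and bounded above by a polynomial. Its $L^1$ norms on balls thus grow polynomially. The mean value property on small balls centered on $\RR^2$ gives (ii). Finally (iii) follows from \eqref{apriori} and from Jensen's formula.
\end{proof}

By (iii), we have for every $\omega>0$
\begin{equation}\label{conv}
\int_{\RR}\sum_{\Im y>0}\nu(k,y)\,e^{-\omega\Im y}\,\dd k<\infty .
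\end{equation}
Hence $\Phi_\alpha$ is integrable, with a majorant independent of $\alpha\in\RR$. Note also that $\nu$ is even in each variable and invariant under $(k,y)\mapsto(\bar k,\bar y)$.

\subsection{A branch point}

\begin{lem}\label{lembranch}
There exist $\eta_0\in\,]0,\sqrt2[$ and a germ of curve contained in $\cC$ of the form
\[
y=i\eta_0+t^m,\qquad k^2=t^{d}u(t),
\]
where $m\ge1$, $d$ is odd, and $u$ is holomorphic with $u(0)\ne0$.
\end{lem}

\begin{proof}
Take $k=0$ and $y=i\eta$ with $\eta^2\le2$. Then $\Re R_j=(j+\frac12)^2-\eta^2/4$ and $|R_j|=(j+\frac12)^2+\eta^2/4$. Eigenvectors tend to zero, so Gershgorin's theorem applies. We use it with the weights $(6,2,1,1,\dots)$. The first three discs are as follows.
\[
\begin{array}{c|c|l}
\ell&\text{real part of the center}&\text{radius}\\ \hline
1&13.5-10.5\,\eta^2&2|R_1|=4.5+0.5\,\eta^2\\
3&280.5-31.5\,\eta^2&6|R_3|+18|R_2|=186+6\,\eta^2\\
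5&1267.5-52.5\,\eta^2&18|R_5|+24|R_4|=1030.5+10.5\,\eta^2
\end{array}
\]
On the discs with $\ell\ge7$ we have $\Re h\ge\ell(4\ell^2-4-12\eta^2)$. Thus the first disc lies in $\Re h\le18$ and all the others lie in $\Re h>19$. By scaling the off-diagonal entries down to zero, we see that the first disc contains exactly one eigenvalue $h_0$, and that it is simple.

It follows that $F(k^2,y)=h_0(k,y)+h_0(k,-y)$ is holomorphic in $(k^2,y)$ near the segment considered. Its zeros lie in $\cC$. The real function $F(0,i\eta)=2\Re h_0(0,i\eta)$ is at least $18$ at $\eta=0$ and at most $-4$ at $\eta=\sqrt2$. It therefore has a zero $\eta_0$ of odd order. Some irreducible germ of $\{F=0\}$ at $(0,i\eta_0)$ then has odd intersection number with $\{k^2=0\}$. Since $y$ is not constant on this germ, its Puiseux parametrization has the stated form.
\end{proof}

\section{Energy levels as points of $\cC$}\label{seclevels}

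In this section $\alpha\in\,]0,2[$ is irrational.

\subsection{Expansion near a collision}

We use the relative coordinates $w_1=(z_2-z_3)/\sqrt2$ and $w_2=(2z_1-z_2-z_3)/\sqrt6$. The group $S_3$ acts on $w\in\CC^2$ by real orthogonal matrices, and $V$ is proportional to $w_1(w_1^2-3w_2^2)$.

The Friedrichs Laplacian on the sphere $|w|=1$ commutes with the rotations $w\mapsto e^{i\vartheta}w$, whose generator takes values $L\in3\alpha+\ZZ$. We put
\[
y=L+2-2\alpha\in\alpha+\ZZ ,
\]
and denote by $\cE(s,y)$ the joint eigenspace on which minus the Laplacian equals $s^2-1$. It is zero unless $s$ is real and $|s|\ge1$. For $s\ge1$, the radial equation gives the relative energies $s+1,s+3,\dots$, so that
\begin{equation}\label{Zsum}
\frac{Z_3(\alpha)}{Z_1}=\frac1{2\sinh\beta}\sum_{y\in\alpha+\ZZ}\ \sum_{s\ge1}\dim\cE(s,y)\,e^{-\beta s}.
\end{equation}

Extend $\psi\in\cE(s,y)$ homogeneously with degree $s-1$. It is then harmonic, of degree $p$ in $w$ and $q$ in $\bar w$, where $p+q=s-1$ and $p-q=L$. From now on $k=is$ and
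\[
\theta_0=\frac{1-s-y}2=\alpha-p-1,\qquad \theta_1=\frac{1-s+y}2=1-\alpha-q .
\]
Then $R_j=(j+\theta_0)(j+1-\theta_1)$. Modulo $\ZZ$ we have $p\equiv\theta_1-2\theta_0$ and $q\equiv\theta_0-2\theta_1$.

For $\ell\in\ZZ$ put $m=\ell-1+\alpha$. Separation of variables gives two harmonic functions of degrees $(p,q)$ that are proportional to $e^{im\arg w_1}$:
\begin{align*}
\psi^+_\ell&=w_1^{m}\,w_2^{p-m}\,\bar w_2^{\,q}\ {}_2F_1\big(m-p,-q;1+m;-|w_1/w_2|^2\big),\\
\psi^-_\ell&=\bar w_1^{-m}\,\bar w_2^{\,q+m}\,w_2^{p}\ {}_2F_1\big(-m-q,-p;1-m;-|w_1/w_2|^2\big).
\end{align*}
By Pfaff's transformation, the first hypergeometric factor tends to $(1+|w_1/w_2|^2)^q$ as $\ell\to+\infty$, and the second tends to $(1+|w_1/w_2|^2)^p$ as $\ell\to-\infty$.

The only collision in $U=\{|w_1|<\sqrt3|w_2|\}$ is $w_1=0$. Expand $\psi$ on $U$ in a Fourier series in $\arg w_1$. Symmetry allows only odd $\ell$, and finite energy selects the solution that is bounded at $w_1=0$. Thus
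\begin{equation}\label{exp}
\psi=\sum_{\ell=1,3,\dots}c_\ell\,\psi^+_\ell+\sum_{\ell=1,3,\dots}c'_\ell\,\psi^-_{-\ell},
\end{equation}
where $c$ and $c'$ satisfy \eqref{decay}. Conversely, every such series converges on $U$ and meets the Friedrichs condition. The two sums are smooth functions multiplied by $w_1^\alpha$ and $\bar w_1^{2-\alpha}$ respectively.

\begin{lem}\label{lemlin}
Let $s\ge1$ and $0\ne\psi\in\cE(s,y)$. Then $c'=0$ if and only if $\psi=V^\alpha\Pi$ with a symmetric polynomial $\Pi(w,\bar w)$, and in this case $q\in\ZZ$. Likewise, $c=0$ if and only if $\psi=\bar V^{2-\alpha}\Pi$, and in this case $p\in\ZZ$.
\end{lem}

\begin{proof}
If $c'=0$, then $\Pi=\psi/V^\alpha$ is smooth and single-valued on $\CC^2\setminus\{0\}$. Choose the integer $j$ with $\mu=s-1-j\in[-1,0[$. A derivative of $\psi$ of order $j$ in $\bar w$ is harmonic, homogeneous of degree $\mu$, and equal to $V^\alpha$ times a smooth function. On the sphere it solves the eigenvalue equation with the negative eigenvalue $\mu(\mu+2)$. Integration by parts shows that it vanishes, since the boundary term at distance $\epsilon$ from the collisions is $O(\epsilon^{2\alpha})$.

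So $\Pi$ is a polynomial in $\bar w$ whose coefficients are holomorphic and homogeneous. By Hartogs' theorem they are polynomials. The converse holds because the powers of $|w_1|$ in the two sums of \eqref{exp} differ modulo $\ZZ$. The second assertion follows by complex conjugation, which changes $\alpha$ into $2-\alpha$.
\end{proof}

These functions are called \emph{linear states}. As $p-q\notin\ZZ$, the two types never occur in the same eigenspace.

\subsection{An operator of the third order}

Let
\[
X_+=w_1\partial_{w_2}-\bar w_2\partial_{\bar w_1},\qquad X_-=w_2\partial_{w_1}-\bar w_1\partial_{\bar w_2},\qquad X=X_++X_- ,
\]
and $H=\frac12[X_+,X_-]$. These operators commute with the Laplacian and preserve the degrees $(p,q)$. The group $S_3$ permutes the three operators
\[
M_1=H+\frac y2,\qquad M_{2,3}=-\frac H2\pm\frac{\sqrt3}4X+\frac y2 ,
\]
which are the angular momenta of the three pairs, shifted by $1-\alpha$. Hence $S_3$ commutes with
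\[
P=\frac83\sum_{\sigma\in S_3}M_{\sigma(1)}M_{\sigma(2)}M_{\sigma(3)}-2y=M_1(3y-2M_1)^2-(M_1X^2+XM_1X+X^2M_1)-2y .
\]
Comparison of leading terms at $w_1=0$ gives $X_-\psi^+_\ell=m\psi^+_{\ell-1}$ and $X_+\psi^+_\ell=-\frac{R_\ell}{m+1}\psi^+_{\ell+1}$, and similar formulas for $\psi^-_\ell$. So both families $v_\ell=\psi^\pm_\ell$ satisfy
\begin{equation}\label{module}
M_1v_\ell=\ell v_\ell,\qquad X_\pm v_\ell=x^\pm_\ell v_{\ell\pm1}\ \text{ with }|x^\pm_\ell|\sim|\ell|,\qquad X_-X_+v_\ell=-R_\ell v_\ell .
\end{equation}

\begin{lem}\label{lemJ}
Assume \eqref{module}. Then $P$ preserves the series $\sum_{\ell=1,3,\dots}c_\ell v_\ell$ that satisfy \eqref{decay}. Each of its eigenvalues on this space is an eigenvalue of $J(k,y)$. If no $R_j$ vanishes, the converse holds and the eigenvector is unique up to a factor. The same is true for the series $\sum c'_\ell v_{-\ell}$, with $-J(k,-y)$ in place of $J(k,y)$.
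\end{lem}

\begin{proof}
We have
\begin{multline}\label{Pv}
Pv_\ell=\big(\ell(3y-2\ell)^2+(3\ell+1)R_\ell+(3\ell-1)R_{\ell-1}-2y\big)v_\ell\\ -3(\ell+1)X_+^2v_\ell-3(\ell-1)X_-^2v_\ell .
\end{multline}
In particular $P$ does not connect $v_1$ with $v_{-1}$. Since $R_\ell-R_{\ell-1}=2\ell-y$, the diagonal entry equals that of \eqref{J}. The product of the two entries joining $\ell$ and $\ell+2$ is $9(\ell+1)^2R_\ell R_{\ell+1}$, also as in \eqref{J}.

If these products are nonzero, the two matrices are conjugate by a diagonal matrix whose successive ratios tend to $1$ in modulus. This conjugation preserves \eqref{decay}. If some products vanish, both matrices are block triangular, with finitely many diagonal blocks that are conjugate in the same way, and so they have the same eigenvalues. Finally, \eqref{Pv} changes sign under $(\ell,y)\mapsto(-\ell,-y)$.
\end{proof}

\begin{lem}\label{lemsym}
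The operator $P$ preserves $\cE(s,y)$ and is diagonalizable on it.
\end{lem}

\begin{proof}
It preserves harmonicity, the degrees, the symmetry and the form \eqref{exp}. It is formally symmetric on the sphere. For $\psi,\tilde\psi\in\cE(s,y)$, the difference $\langle P\psi,\tilde\psi\rangle-\langle\psi,P\tilde\psi\rangle$ is thus the limit of boundary integrals over tubes of radius $\epsilon$ around the collisions. These integrals contain at most two derivatives in total.

Consider the products involving the first sum of \eqref{exp} for one function and the second sum for the other. They are bounded, and contribute $O(\epsilon)$. The remaining terms have asymptotic expansions in the powers $\epsilon^{\pm2\alpha+n}$, $n\in\ZZ$, and none of these powers is $\epsilon^0$. The limit exists, so it is zero, and $P$ is symmetric.
\end{proof}

\subsection{Continuation of the local solutions}

Call $(s,y)$ \emph{generic} if $1,\theta_0,\theta_1$ are linearly independent over the rationals. Then $p,q\notin\ZZ$ and no $R_j$ vanishes.

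\begin{prop}\label{propconv}
Let $y\in\alpha+\ZZ$ and $s\in\CC$, with $(s,y)$ generic. Suppose that $h$ is an eigenvalue of $J(k,y)$ and $-h$ is an eigenvalue of $J(k,-y)$. Then there is a nonzero $\psi\in\cE(s,y)$ with $P\psi=h\psi$.
\end{prop}

\begin{proof}
\emph{Step 1: a differential equation.} Let $X_+=\tau_1\partial_{\tau_2}$ and $X_-=\tau_2\partial_{\tau_1}$ act on holomorphic functions of $\tau\in\CC^2$ that are homogeneous of degree $-s-1$. Define $P$ by the same formula as before. Then $PY=hY$ is a differential equation of order three on the Riemann sphere. Its leading coefficient is the product of three vector fields, each with two zeros.

We use the coordinates
\[
\tau=\big(\sin\tfrac{\pi\phi}6,\cos\tfrac{\pi\phi}6\big),\qquad t=e^{i\pi\phi/3}.
\]
The six singular points are then given by $\phi\in\ZZ$. The equation is invariant under $S_3$ and under $\tau\mapsto-\tau$, hence under $\phi\mapsto-\phi$ and $\phi\mapsto\phi+2$.

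The monomials $v_\ell=\tau_1^{\theta_0+\ell-1}\tau_2^{\theta_1-\ell-1}$ satisfy \eqref{module}. Formula \eqref{Pv} holds for them with any $\ell\in\CC$. It shows that the local exponents are $0,1,\theta_0$ at even integers and $0,1,\theta_1$ at odd integers. By parity there are no logarithms.

Lemma \ref{lemJ} provides two solutions, $\sum c_\ell v_\ell$ and $\sum c'_\ell v_{-\ell}$. On the real axis they converge for $|\phi|<2$ and for $|\phi-3|<2$ respectively. We write them as $Y_0(\phi)$ and $Y_1(\phi-3)$, where
\[
Y_j(\phi)=|\phi|^{\theta_j}\times\big(\text{an even analytic function on }]-2,2[\,\big).
\]
The essential point is that each of them is regular at the two neighboring singular points.

Put $f=e^{i\pi\theta_0}$ and $g=e^{i\pi\theta_1}$. In the upper half-plane, a solution is the product of $e^{i\pi(s+1)\phi/6}$ and a holomorphic function of $t$ whose first three Taylor coefficients are arbitrary. Therefore
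\begin{equation}\label{period}
Y(\phi+6)=(fg)^{-1}Y(\phi)\ \text{ for }\Im\phi>0,\qquad Y(\phi+6)=fg\,Y(\phi)\ \text{ for }\Im\phi<0 ,
\end{equation}
and the eigenvalues of the shift by $2$ in the upper half-plane are the three cube roots of $(fg)^{-1}$.

\smallskip
\emph{Step 2: two reflections.} For a solution $Y$ on $]0,1[$, let $(AY)(\phi)=Y(-\phi)$, where $Y$ is continued above $0$. Let $(BY)(\phi)=Y(2-\phi)$, where $Y$ is continued below $1$. The shift by $2$ in the upper half-plane is $A^{-1}B^{-1}$. Thus this operator and its inverse have trace zero.

Let $e=Y_0(\phi)$ and $e'=Y_1(\phi-1)$, so that $Ae=fe$ and $Be'=ge'$. Let $e''\ne0$ be a solution that is regular at both $0$ and $1$. The solutions regular at $0$ are spanned by $e'$ and $e''$, and $A$ acts on them as an involution of trace zero. The same holds for $B$ on the span of $e$ and $e''$. Hence
\[
Ae'=ae'+a'e'',\quad Ae''=a''e'-ae'',\qquad Be=be+b'e'',\quad Be''=b''e-be'',
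\]
with $a^2+a'a''=b^2+b'b''=1$. The two trace conditions read
\begin{equation}\label{traces}
fb+ga+ab=0,\qquad gb+fa+fg\,ab=0 .
\end{equation}

Suppose that $ab=0$. Then $a=b=0$, and $A,B$ permute the lines spanned by $e,e',e''$. Consequently the continuation of $Y_0$ is regular at $\pm1$ and $\pm2$, and is a multiple of $Y_1(\phi-3)$ at $3$. The quotient $Y_0/(\tau_1^{\theta_0}\tau_2^{\theta_1})$ is then holomorphic on $\CC^2\setminus\{0\}$ and homogeneous of degree $-2$. This is impossible.

So $ab\neq0$, and \eqref{traces} gives
\[
a=\frac{f^2-g^2}{f(g^2-1)},\qquad b=\frac{g^2-f^2}{g(f^2-1)} .
\]
We have $a=\pm1$ only if $(f\pm1)(f\mp g^2)=0$, which genericity excludes. Thus $a'\ne0$, and similarly $b'\ne0$. Put $\lambda=gb/b'$, $\lambda'=fa/a'$ and
\[
Y=\lambda Be+\lambda'Ae'=\lambda Y_0(\phi-2)+\lambda'Y_1(\phi+1)\qquad\text{on }]0,1[ .
\]
From \eqref{traces} we get $fa+gb(1-a^2)=g^2a^2$ and $gb+fa(1-b^2)=f^2b^2$. Comparison of coordinates in the basis $e,e',e''$ then yields
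\[
AY=f\lambda Be+\frac{g^2}f\lambda'Ae',\qquad BY=\frac fg\,AY .
\]

Let $\Gamma$ be a $2$-periodic path close to $\RR$, passing above the even integers and below the odd ones. The shift by $2$ along $\Gamma$ is $A^{-1}B$. So the continuation of $Y$ along $\Gamma$ satisfies $Y(\phi+2)=(f/g)Y(\phi)$, and
\begin{equation}\label{gaps}
Y=\begin{cases}
(g/f)\big(\lambda Y_0(\phi)+\lambda'Y_1(\phi+3)\big)&\text{on }]-2,-1[,\\
(f^2/g)\lambda Y_0(\phi)+g\lambda'Y_1(\phi-3)&\text{on }]1,2[,\\
(f/g)^2\big(\lambda Y_0(\phi-6)+\lambda'Y_1(\phi-3)\big)&\text{on }]4,5[.
\end{cases}
\end{equation}
By \eqref{period}, the continuation of $Y_0(\phi-6)$ from $]4,5[$ to the upper half-plane is $g$ times that of $Y_0(\phi)$ from $]1,2[$. Hence the $Y_0$ terms of the last two lines agree in the upper half-plane. Likewise, the continuation of $Y_1(\phi+3)$ from $]-2,-1[$ to the lower half-plane is $f$ times that of $Y_1(\phi-3)$ from $]1,2[$. Hence the $Y_1$ terms of the first two lines agree in the lower half-plane.

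\smallskip
\emph{Step 3: an integral.} Let
\[
K=(w_1\tau_2-w_2\tau_1)^p(\bar w_1\tau_1+\bar w_2\tau_2)^q .
\]
Its branch points are $t=\zeta$ and $t=-1/\bar\zeta$, where $\zeta=(w_2+iw_1)/(w_2-iw_1)$. We take $|\zeta|$ small. The line $\zeta=0$ consists of equilateral configurations and is preserved by the cyclic permutation $\rho$.

Along $\Gamma$, the shift by $6$ multiplies $K$ by $e^{i\pi L}$ and $Y$ by $e^{-3i\pi y}$. Since $L-3y\in2\ZZ$, the product $YK$ is periodic. Define
\[
I(w)=\int_{\Gamma/6\ZZ}YK\,\dd\phi .
\]
The action of $\rho$ on $w$ translates $\phi$ by $\pm4$. So $I\circ\rho$ is a constant multiple of $I$.

We claim that $I$ has the form \eqref{exp}. Take $\zeta$ near a small positive number. Cut $\Gamma$ at the points $\phi_0=i\epsilon$ and $\phi_1=3-i\epsilon$, and decompose $Y$ on each of the two halves according to \eqref{gaps}.

The $Y_0$ terms are regular at $1$ and at $5$ respectively. Their paths can therefore be lifted to the upper half-plane, where the two terms agree. Together they give an integral from $\phi_0$ to $\phi_0+6$ in this half-plane, plus a loop around $3$ based at $\phi_1$. In the variable $t$ the first path is a loop around $\zeta$. In the second integral, the part of the solution that is regular at $3$ contributes zero. What remains is a multiple of the loop integral of $Y_1(\phi-3)K$.

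In the same way, we lower the paths of the $Y_1$ terms, after shifting the second half by $-6$. They give a loop around $t=-1/\bar\zeta$ based at $\phi_1$, and a multiple of the loop integral of $Y_0K$ around $\phi=0$, based at $\phi_0$.

Thus $I$ is a combination of two loop integrals of $Y_0K$ based at $\phi_0$ and two loop integrals of $Y_1(\phi-3)K$ based at $\phi_1$. The coefficients are constant, and $I$ does not depend on $\phi_0$ or $\phi_1$. Differentiating in the base points, we see that each pair is a multiple of a Pochhammer integral. The first is the regularized integral from $t=1$ to $\zeta$. The second is the regularized integral from $t=-1$ to $-1/\bar\zeta$. The coefficient of the first is nonzero, since $\lambda\ne0$ and $p\notin\ZZ$.

Both segments lie in the discs of convergence of the series of Step 1, so we may integrate term by term. Denote the beta function by $\mathrm B$. Euler's integral for ${}_2F_1$ shows that, up to factors independent of $\ell$, the first integral sends $v_\ell$ to $\mathrm B(\theta_0+\ell,p+1)\psi^+_\ell$, and the second sends $v_{-\ell}$ to $(-1)^\ell\mathrm B(\theta_1+\ell,q+1)\psi^-_{-\ell}$. These maps commute with $X_\pm$ and preserve \eqref{decay}. Hence $I$ extends to a nonzero series $\psi$ of the form \eqref{exp} on $U$, and $P\psi=h\psi$.

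\smallskip
\emph{Step 4: gluing.} The function $\chi=(V/|V|)^{-\alpha}\psi$ is single-valued on $U\setminus\{w_1=0\}$ and even in $w_1$. Near $\zeta=0$ it satisfies $\chi\circ\rho=\gamma\chi$ for a constant $\gamma$, and necessarily $\gamma^3=1$.

On the projective line, the complements of $U,\rho U,\rho^2U$ are three closed discs that are pairwise tangent. So these open sets cover the line. Their pairwise intersections are connected, avoid the collisions, and contain $\zeta=0$ and $\zeta=\infty$. By analyticity, $\chi\circ\rho=\gamma\chi$ also holds near $\zeta=\infty$.

The transposition $w_1\mapsto-w_1$ exchanges these two points and conjugates $\rho$ to $\rho^{-1}$. Hence $\gamma=\gamma^{-1}$, that is, $\gamma=1$. The three translates of $\chi$ therefore glue to a symmetric function, and $\psi\in\cE(s,y)$.
\end{proof}

\subsection{Counting the states}

\begin{prop}\label{propcount}
There is a function $N(\beta)$ such that the following holds for all $\alpha\in\,]0,2[$ outside a countable set. If $y\in\alpha+\ZZ$, every point $(is,y)\in\cC$ has $s$ real and $|s|\ge1$. Moreover,
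\begin{equation}\label{count}
2\sinh\beta\,\frac{Z_3(\alpha)}{Z_1}=N(\beta)\cosh(3(1-\alpha)\beta)+\sum_{y\in\alpha+\ZZ}\Theta(\beta,y),
\end{equation}
where $\Theta(\beta,y)=\sum_{s\ge1}\nu(is,y)e^{-\beta s}$.
\end{prop}

\begin{proof}
The non-generic pairs $(s,y)$ form countably many lines with rational equations. Such a line either is of the form $s=\mathrm{const}$, or contains a point with $s=0$ and $y$ real. By Lemma \ref{lemloc} it is not contained in $\{(s,y):(is,y)\in\cC\}$, and so it meets this curve in a discrete set. After discarding countably many $\alpha$, we may assume that all points of $\cC$ with $y\in\alpha+\ZZ$ are generic.

Let $(is,y)\in\cC$. By Proposition \ref{propconv}, $\cE(s,y)\ne0$, so $s$ is real with $|s|\ge1$. Take $s\ge1$. Since $p,q\notin\ZZ$, Lemma \ref{lemlin} shows that every nonzero element of $\cE(s,y)$ has $c\ne0$ and $c'\ne0$. By Lemma \ref{lemJ}, each eigenvalue of $P$ on $\cE(s,y)$ is one of those counted by $\nu(is,y)$, and its eigenspace is a line. Lemma \ref{lemsym} and Proposition \ref{propconv} now give $\dim\cE(s,y)=\nu(is,y)$.

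Let $(is,y)\notin\cC$. By Lemma \ref{lemJ}, every eigenvector of $P$ has $c=0$ or $c'=0$. So $\cE(s,y)$ consists of linear states.

A state $V^\alpha\Pi$, with $\Pi$ homogeneous of degree $n$, has $s=1+3\alpha+n$. Harmonicity is a linear system for $\Pi$ whose coefficients are affine in $\alpha$. Its rank is constant except at finitely many $\alpha$. Outside a countable set, these states therefore contribute $e^{-3\alpha\beta}N_0(\beta)$ to the sum in \eqref{Zsum}, with $N_0$ independent of $\alpha$. By conjugation, the other type contributes $e^{-3(2-\alpha)\beta}N_0(\beta)$. This proves \eqref{count}.
\end{proof}

\section{Contribution of the levels to the partition function}\label{secsum}

\subsection{Exchanging the two coordinates of $\cC$}

The function $\Theta(\beta,y)$ is defined for almost every real $y$. It is nonnegative, even in $y$ and decreasing in $\beta$. It is integrable in $y$, because \eqref{count} bounds its periodization.

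\begin{lem}\label{lemFourier}
For all $\beta,\omega>0$,
\[
\int_\RR\Theta(\beta,y)\,e^{-i\omega y}\,\dd y=\frac{2\beta}{\omega}\int_0^\infty\cos(\beta k)\sum_{\Im y>0}\nu(k,y)\,e^{i\omega y}\,\dd k .
\]
\end{lem}

\begin{proof}
Let $F$ be an entire function of finite order whose zeros stay at positive distance from $\RR$. On the half-line $\omega>0$, the Fourier transform of $\log|F|$ is the distribution
\begin{equation}\label{FT}
-\frac\pi\omega\sum_{F(z)=0}e^{-i\omega\Re z-\omega|\Im z|},
\end{equation}
where zeros are counted with multiplicity. For one linear factor this is the classical formula. In general, it follows by differentiating the logarithm of the Hadamard product sufficiently many times. Polynomial terms have transforms supported at $\omega=0$.

By Lemma \ref{lemD}(ii), $\log|\cD|$ is a tempered function on $\RR^2$. Transform it first in $k$, with dual variable $\beta$. For almost every $y$, the zeros are $k=\pm is$ with order $\nu(is,y)$, by Lemma \ref{lemD}(i) and Proposition \ref{propcount}. So \eqref{FT} gives $-\frac{2\pi}\beta\Theta(\beta,y)$.

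Now transform it first in $y$. By the symmetries $y\mapsto-y$ and $y\mapsto\bar y$, formula \eqref{FT} gives $-\frac{2\pi}\omega\sum_{\Im y>0}\nu(k,y)e^{i\omega y}$ for almost every $k$. This function of $k$ is even, and it is integrable by \eqref{conv}.

Completing the transform in each case, we obtain two expressions of the same distribution on $\{\beta>0,\ \omega>0\}$. Both are continuous functions, so they coincide.
\end{proof}

\subsection{Proof of Theorem \ref{thmZ}}

Lemma \ref{lemFourier} with $\omega=2\pi n$, $n\ge1$, gives the Fourier coefficients of the even periodic function $\alpha\mapsto\sum_{y\in\alpha+\ZZ}\Theta(\beta,y)$. They decay exponentially, by Lemma \ref{lemD}(iii). For $\Im y>0$ we have
\[
\Re\sum_{n\ge1}\frac{2(\cos2\pi n\alpha-1)}n\,e^{2\pi iny}=-\log\Big|1-\frac{\sin^2\pi\alpha}{\sin^2\pi y}\Big| .
\]
Summing the Fourier series, we find for almost every $\alpha$
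\[
\sum_{y\in\alpha+\ZZ}\Theta(\beta,y)=C(\beta)-\frac\beta\pi\int_0^\infty\cos(\beta k)\,\Phi_\alpha(k)\,\dd k ,
\]
where $C(\beta)$ does not depend on $\alpha$.

Insert this into \eqref{count}. Both sides of the resulting identity are continuous in $\alpha$, so it holds on all of $[0,2]$. Subtract its value at $\alpha=1$, where $\Phi_1=0$:
\[
\frac{Z_3(\alpha)-Z_3(1)}{Z_1}=\frac{N(\beta)}{\sinh\beta}\,\sinh^2\frac{3(1-\alpha)\beta}2-\frac{\beta}{2\pi\sinh\beta}\int_0^\infty\cos(\beta k)\,\Phi_\alpha(k)\,\dd k .
\]
To determine $N(\beta)$, take $\alpha=0$, where $\Phi_0=0$. The difference between the bosonic and fermionic partition functions is the trace of a transposition times the heat operator of three distinguishable particles. This trace is $Z_1(\beta)Z_1(2\beta)$. So the left-hand side equals $1/(4\sinh^2\beta)$, and the theorem follows. \qed

\section{The third virial coefficient}\label{secvirial}

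\subsection{The limit $\beta\to0$}

\begin{proof}[Proof of Theorem \ref{thma3}]
By periodicity we may assume $0\le\alpha\le2$. Put $\delta=1-\alpha$ and
\[
r(\beta)=\frac{\sinh^2(\delta\beta/2)}{\sinh^2(\beta/2)}=\delta^2+\frac{\delta^4-\delta^2}{12}\beta^2+O(\beta^4).
\]
By \eqref{Z12}, we have $b_2=\delta^2/2-1/4$ and $Z_2(\alpha)-Z_2(1)=r(\beta)/(4\sinh^2\beta)$. The first term in Theorem \ref{thmZ} is $r(3\beta)/(4\sinh^2\beta)$. For fermions, $Z_3-Z_2Z_1+Z_1^3/3=Z_1(3\beta)/3$, so that $b_3(1)=1/9$.

By dominated convergence, the limit defining $b_3(\alpha)$ exists and equals
\[
b_3(\alpha)=\frac19+\frac{\delta^4-\delta^2}2-\frac3{2\pi}\int_0^\infty\Phi_\alpha(k)\,\dd k .
\]
Since $4b_2^2=\delta^4-\delta^2+1/4$, the polynomial terms cancel in $a_3=4b_2^2-2b_3$. This gives \eqref{a3}.
\end{proof}

\subsection{Continuation in the statistics parameter}

\begin{proof}[Proof of Theorem \ref{thmsing}]
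By Lemma \ref{lemD}(iii), the numbers $\sin^2\pi y$ in \eqref{a3} stay at positive distance from $[0,1]$. Replace $\log|1-\sigma/\sin^2\pi y|$ by the principal logarithm of $1-\sigma/\sin^2\pi y$. By \eqref{conv}, the right-hand side of \eqref{a3} becomes a holomorphic function $G(\sigma)$ on a convex neighborhood of $[0,1]$. The symmetry $y\mapsto-\bar y$ shows that $G$ is real on $[0,1]$. This proves the first assertion.

Suppose now that $a_3$ is holomorphic on $|\alpha|<\sqrt2$. Let $\mathbf D$ be a smaller closed disc centered at $0$, whose interior contains the point $i\eta_0$ of Lemma \ref{lembranch}. For complex $\alpha\in\mathbf D$ put
\[
\Psi(\alpha)=\frac1\pi\int_0^\infty\Phi_\alpha(k)\,\dd k-\frac13\Re\Big(a_3(\alpha)-\frac1{36}\Big).
\]
This function is subharmonic, and it vanishes near the real axis. Fix $R>\sup_{\mathbf D}\Psi$.

Call a \emph{root} above $\alpha$ a pair $\pm s$, together with an integer $n$, such that $\cD(is,\alpha+n)=0$. Roots are weighted by their multiplicities. By \eqref{apriori}, the roots above $\mathbf D$ with $|\Re s|\le R+1$ have bounded $s$ and $n$. So, outside a finite set $\Sigma\subset\mathbf D$, they are locally given by finitely many holomorphic functions $\pm s_b(\alpha)$.

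For almost every $k$, the Laplacian of $\Phi_\alpha(k)$ in $\alpha$ equals that of $\sum_n\log|\cD(k,\alpha+n)|$. Only bounded $k$ and $n$ contribute to it. We factor $\cD$ locally over its roots and use
\[
\frac1\pi\int_0^\infty\log\Big|1+\frac{s^2}{k^2}\Big|\,\dd k=|\Re s| .
\]
It follows that $\Psi-\sum_b|\Re s_b|$ is harmonic near each point of $\mathbf D\setminus\Sigma$, where the sum runs over the roots with $|\Re s_b|\le R$ at that point. We have $|x|=x+2x_-$, where $x_-$ is the negative part of $x$. Hence $\Psi-2\sum_b(\Re s_b)_-$ is harmonic too, whatever signs are chosen for the $s_b$.

Call a choice of signs \emph{admissible} if this last function vanishes identically near the point. In an admissible choice, every root with $|\Re s_b|\ge R/2$ has $\Re s_b>0$, because $\Psi<R$. So an admissible choice can be continued along any path in $\mathbf D\setminus\Sigma$. One continues each $s_b$ analytically, and gives a positive real part to every root that enters the strip $|\Re s|\le R$. Admissibility persists by the identity theorem for harmonic functions. The procedure is reversed by reversing the path.

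Near a real point we have $\Psi=0$, and no root has $\Re s_b=0$, by Lemma \ref{lemloc}. There is thus exactly one admissible choice there, namely $\Re s_b>0$ for all $b$. By continuation, there is exactly one admissible choice at every point of $\mathbf D\setminus\Sigma$.

Now consider the germ of Lemma \ref{lembranch}, with $n=0$. When $\alpha$ turns $m$ times around $i\eta_0$, the parameter $t$ turns once around $0$. The corresponding root returns to itself with the opposite sign, because $d$ is odd. We obtain two different admissible choices at the same point. This contradiction proves the theorem.
\end{proof}

\subsection{Concluding remarks}

Formula \eqref{a3} is exact but not elementary, since the points of $\cC$ solve transcendental equations. These points need to be found only once for all $\alpha$. In particular, all coefficients of the expansion $a_3=\frac1{36}+\sum_{n\ge1}c_{2n}\sin^{2n}\pi\alpha$ near $\alpha=0$ are moments of one measure:
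\[
c_{2n}=-\frac3{\pi n}\int_0^\infty\sum_{\Im y>0}\frac{\nu(k,y)}{\sin^{2n}\pi y}\,\dd k .
\]
By Theorem \ref{thmsing}, infinitely many of them are nonzero. Sen's symmetry $a_3(\alpha)=a_3(1-\alpha)$ is also immediate from \eqref{a3}. The decoupling of $v_1$ and $v_{-1}$ in \eqref{Pv} is special to three particles, and our method gives no formula for the higher virial coefficients.

\end{document}
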